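\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dmn}{dom}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\kappa}{\varkappa}
\newcommand{\Real}{\mathbb R}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}

\begin{document}

\title[Regularizations of Coulomb-like potentials]
{Regularizations of Coulomb-like potentials:\\ a convergence criterion and exact rates}
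\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators on the line and on star graphs in which a singular potential is regularized near the vertex. For Golovaty's cut-off Coulomb potentials with $\delta$- and $\delta'$-like terms, we prove that the operators always converge in the norm resolvent sense, and we find the exact order of the error in every case. On graphs this settles an open question. On the line the published bound $O(\eps^{1/4})$ is improved in all cases but one, where it is false and the true order is $1/|\ln\eps|$. We also give a necessary and sufficient condition for the convergence of an arbitrary regularization of an arbitrary limit-circle singularity, and we find the optimal decay condition on the $\delta'$-like profile.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{SecIntro}

The one-dimensional Coulomb Hamiltonian has many self-adjoint realizations. Since Loudon's paper \cite{Loudon}, the usual way to select one has been to cut off the singularity and pass to the limit; see \cite{Gesztesy,Klaus}. Golovaty \cite{G19} showed how the outcome depends on the cut-off. For a family combining a logarithmic cut-off with compactly supported $\delta$- and $\delta'$-like terms, he identified the norm resolvent limits and stated the error bound $O(\eps^{1/4})$. In \cite{G23} he obtained convergence and the same bound on star graphs, under an algebraic condition on the zero-energy resonances. He left open whether the operators converge without this condition, and suspected that in general they do not. For other regularizations, known sufficient conditions include weak convergence of measures \cite{BFT}, $L^2$-convergence of primitives \cite{SS}, and scaling of a single profile of the Faddeev class \cite{GH}.

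We treat the line and star graphs together. Let $\Gamma$ consist of $n\ge2$ half-lines joined at a vertex, and let $x$ be the distance to the vertex. A function on $\Gamma$ is a $\Comp^n$-valued function of $x>0$. Vectors are multiplied componentwise, $\xi\cdot\eta=\sum\xi_k\eta_k$, and $\one=(1,\dots,1)$. Integrals over parts of $\Gamma$ are summed over the edges. Set
\[
\Gamma_r=\{x<r\},\qquad J=\Gamma_1,\qquad
\langle F\rangle=\sup_{j\ge1}\int_{j<x<j+1}|F|\,dx .
\]
The norms of $L^2(\Gamma)$ and $L^2(J)$ are $\|\cdot\|$ and $\|\cdot\|_J$. Every potential $P$ is real and locally integrable on the open edges, and its negative part satisfies $\langle P^-\rangle<\infty$. We write $\ell_Py=-y''+Py$ and denote by $\cQ_P$ the maximal domain of $\ell_P$ in $L^2(\Gamma)$, with no conditions at the vertex. If $P$ is integrable near the vertex, the Kirchhoff conditions $y(0)\in\Comp\one$, $\one\cdot y'(0)=0$ define a self-adjoint operator. For $n=2$ it is the usual operator on the line. A number $\zeta\in\Comp\setminus\Real$ is fixed throughout, and convergence of operators means norm resolvent convergence as $\eps\to0$.

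Suppose first that $Q=q/x$ near the vertex, where $q\in\Real^n$. Let $\kappa,U,V\in L^1(\Gamma)$ be real, with $\kappa=0$ outside $J$. Let $H_\eps$ be the Kirchhoff operator with the potential
\begin{equation}\label{Peps}
P_\eps=Q_\eps+\frac1{\eps^2}\,U\Big(\frac x\eps\Big)+\frac1\eps\,V\Big(\frac x\eps\Big),
\qquad
Q_\eps=\begin{cases}Q(x),&x>\eps,\\ \frac{\ln\eps}{\eps}\,\kappa\big(\frac x\eps\big),&x<\eps.\end{cases}
\end{equation}
Each $y\in\cQ_Q$ has boundary values $y(0)$ and $b(y)=\lim_{x\to0}(y'(x)-q\,y(0)\ln x)$. Given a subspace $\cS\subset\Comp^n$ spanned by real vectors and a real symmetric operator $M$ defined at least on $\cS$, put
\[
\Lambda(\cS,M)=\{(\alpha,\beta)\in\Comp^{2n}\colon \alpha\in\cS,\ \beta-M\alpha\perp\cS\}.
\]
Let $\cH(\cS,M)$ be the self-adjoint realization of $\ell_Q$ given by $(y(0),b(y))\in\Lambda(\cS,M)$.

A \emph{half-bound state} is a bounded Kirchhoff solution of $h''=Uh$. It is determined by its limit $\xi=h(\infty)$, and we denote it by $h_\xi$. These limits form a subspace $\cR\subset\Comp^n$. Define symmetric operators $\sD$ and $\sM$ in $\cR$ by
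\begin{equation}\label{DM}
\sD\xi\cdot\eta=\int_J\kappa h_\xi h_\eta\,dt-q\xi\cdot\eta,\qquad
\sM\xi\cdot\eta=\int_\Gamma Vh_\xi h_\eta\,dt .
\end{equation}
We write $a_\eps\asymp b_\eps$ if $a_\eps/b_\eps$ lies between two positive constants for small $\eps$.

\begin{thm}\label{ThmRates}
Let $U$ and $V$ vanish outside $J$. Then $H_\eps$ converge to $\cH=\cH(\ker\sD,\sM)$, and $d_\eps=\|(H_\eps-\zeta)^{-1}-(\cH-\zeta)^{-1}\|$ has the following exact order.
\begin{enumerate}
\item[(i)] If $\cR=\{0\}$, then $d_\eps\asymp\eps$.
\item[(ii)] If $\sD\ne0$, then $d_\eps\asymp1/|\ln\eps|$.
\item[(iii)] If $\cR\ne\{0\}$, $\sD=0$ and $U\ne0$, then $d_\eps\asymp\eps^{1/2}$.
\item[(iv)] Let $U=0$ and $\sD=0$, and exclude the trivial case $q=0$, $\kappa=V=0$. Then $d_\eps\asymp\rho_\eps$, where $\rho_\eps$ is the explicit quantity \eqref{Rho}. Its order is one of
\[
\eps\ln^2\eps,\qquad \eps|\ln\eps|,\qquad \eps,\qquad \eps^{3/2}|\ln\eps|,\qquad \eps^{3/2}.
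\]
It is $\eps\ln^2\eps$ if and only if $\int_J\big(q-\int_t^1\kappa\,ds\big)^2dt\ne q\cdot q$.
\end{enumerate}
\end{thm}

\begin{rem}
The convergence condition of \cite{G23} is $\sD=0$; Theorem~\ref{ThmRates} shows that it is not needed. To recover the notation of \cite{G19}, take $n=2$, $q=(-q_-,q_+)$ and $b=(-b_-,b_+)$. In the resonant case $\cR$ is spanned by $(1,\theta)$, and $\sD=0$ means $\theta^2q_+-q_-=\int\kappa h_0^2\,dx$. Our limit operators then agree with those of \cite[Theorem~1]{G19}.
\end{rem}

\begin{rem}
The bound $d_\eps\le C\eps^{1/4}$ is asserted in \cite[Theorem~1]{G19} in all cases. By (ii), it is false whenever $U$ is resonant and $\sD\ne0$. The argument sketched there for the decoupled limit uses a Neumann problem that is in general unsolvable for resonant $U$. A logarithmic law is also what Loudon's calculation of the even levels \cite{Loudon} suggests.
\end{rem}

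We now drop all structure. Let $Q$ be any \emph{limit-circle} potential, that is, let the $2n$-dimensional space $Z_Q$ of edgewise solutions of $\ell_Qz=0$ lie in $L^2(J)$. A \emph{regularization} of $Q$ is any family of potentials $P_\eps$, integrable near the vertex, such that
\[
\int_{\delta<x<1}|P_\eps-Q|\,dx+\langle P_\eps-Q\rangle\to0\qquad\text{for every }\delta>0 .
\]
A self-adjoint realization is \emph{real} if it commutes with complex conjugation. Its \emph{zero-energy space} $N\subset L^2(J)$ consists of the solutions in $Z_Q$ that satisfy its vertex conditions. This space is $n$-dimensional and determines the realization (Section~\ref{SecVertex}). Subspaces are compared by $\gap(X,Y)=\|\Pi_X-\Pi_Y\|$, where $\Pi$ denotes the orthogonal projection. If $\dim X=\dim Y<\infty$, the gap is the largest distance from a unit vector of $X$ to $Y$.

\begin{thm}\label{ThmCriterion}
Let $P_\eps$ be a regularization of a limit-circle potential $Q$. Let $H_\eps$ be the Kirchhoff operators and $N_\eps$ their zero-energy spaces, and put
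\[
\lambda_\eps(\delta)=\inf\{\|H_\eps y\|\colon y\in\dmn H_\eps,\ \|y\|=1,\ y=0\text{ outside }\Gamma_\delta\}.
\]
Then $H_\eps$ converge if and only if
\begin{enumerate}
\item[(a)] $N_\eps$ converge in the gap metric, and
\item[(b)] $\lim_{\delta\to0}\liminf_{\eps\to0}\lambda_\eps(\delta)=\infty$.
\end{enumerate}
The limit is the real realization of $\ell_Q$ with zero-energy space $\lim N_\eps$.

If the moments $\int_Jx|P_\eps|\,dx$ are bounded, then \textup{(b)} holds automatically, and every sequence $\eps_j\to0$ has a subsequence along which $H_\eps$ converge. In this case \textup{(a)} is equivalent to convergence of the spaces $\{(z(1),z'(1))\colon z\in N_\eps\}\subset\Comp^{2n}$.
\end{thm}

The rates in Theorem~\ref{ThmRates} come from the following two-sided estimate.

\begin{thm}\label{ThmCompare}
For $j=1,2$ let $\int_{\Gamma_2}x|P_j|\,dx+\langle P_j^-\rangle\le M$. Let $H_j$ be any real realization of $\ell_{P_j}$, with zero-energy space $N_j$, and let $g=\gap(N_1,N_2)$. Then
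\[
\frac gC\le\|(H_1-\zeta)^{-1}-(H_2-\zeta)^{-1}\|\le
C\Big(g+\int_Jx^3|P_1-P_2|\,dx+\langle P_1-P_2\rangle\Big),
\]
where $C$ depends only on $M$, $n$ and $\zeta$.
\end{thm}

Finally, the criterion can be made explicit for a wide class with one short scale. Fix $\gamma\in(0,\frac12)$ and suppose that
\begin{equation}\label{Qgamma}
\int_{r<x<1}|Q|\,dx\le Cr^{-\gamma},\qquad 0<r<1 .
\end{equation}
This allows singularities $x^{-p}$ for all $p<3/2$. Fix an edgewise primitive $\sigma$ of $Q$ and define $\cH(\cS,M)$ using $b(y)=\lim_{x\to0}(y'-\sigma y)$. In the Coulomb case we take $\sigma=q\ln x$ near the vertex, which gives the same $b$ as before.

\begin{thm}\label{ThmScaled}
Let $\int_\Gamma(1+t)|U|\,dt<\infty$, and let $W_\eps$ be a regularization of $Q$ with
\begin{equation}\label{Wgamma}
\int_{r<x<1}|W_\eps|\,dx\le C(r+\eps)^{-\gamma},\qquad 0\le r<1 .
\end{equation}
Let $H_\eps$ be the Kirchhoff operator with the potential $W_\eps+\eps^{-2}U(x/\eps)$. Define $\sM_\eps$ in $\cR$ by
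\[
\sM_\eps\xi\cdot\eta=\int_JW_\eps(x)\,h_\xi(x/\eps)\,h_\eta(x/\eps)\,dx-\sigma(1)\xi\cdot\eta .
\]
Then $\|(H_\eps-\zeta)^{-1}-(\cH(\cR,\sM_\eps)-\zeta)^{-1}\|\to0$. In particular, $H_\eps$ converge if and only if the matrices $(\sM_\eps-i)^{-1}$ converge.
\end{thm}

Section~\ref{SecPen} contains consequences and examples. The theorems are proved in Sections~\ref{SecGeneral} and~\ref{SecRates}. From now on $L=\ln\eps$.

\section{Penetrability and opaqueness in the limit}\label{SecPen}

\subsection{Profiles with non-compact support}
Under \eqref{Qgamma}, the map $z\mapsto(z(0),b(z))$ is an isomorphism of $Z_Q$ onto $\Comp^{2n}$ (Section~\ref{SecVertex}). So a real realization $\cH_\Lambda$ is described by its space $\Lambda$ of boundary values, and Theorem~\ref{ThmCompare} with $P_1=P_2=Q$ gives
\begin{equation}\label{BiLip}
\|(\cH_\Lambda-\zeta)^{-1}-(\cH_{\Lambda'}-\zeta)^{-1}\|\asymp\gap(\Lambda,\Lambda') .
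\end{equation}

\begin{lem}\label{LemLin}
Let $\sD$ and $M_\eps\to M$ be real symmetric operators in $\cR$. The gap between $\Lambda(\cR,L\sD+M_\eps)$ and $\Lambda(\ker\sD,M)$ is $O(1/|L|+\|M_\eps-M\|)$. If $\sD\ne0$, it is at least $c/|L|$.
\end{lem}

\begin{proof}
For a unit vector $(\alpha,\beta)$ of the first space, $L\sD\alpha=O(1)$. Hence $\alpha$ is within $O(1/|L|)$ of $\ker\sD$. Moreover $\eta\cdot\beta=\eta\cdot M_\eps\alpha$ for $\eta\in\ker\sD$. This gives the upper bound. If $e\in\cR$ is a unit vector orthogonal to $\ker\sD$, then $(e/L,\sD e+M_\eps e/L)$ is a bounded vector of the first space whose distance from the second is at least $1/|L|$.
\end{proof}

When $Q=0$, the Faddeev condition $\int(1+t)|U|\,dt<\infty$ suffices for convergence on the line \cite{GH}. A Coulomb singularity requires one more logarithm, and it changes the coupling constant.

\begin{prop}\label{PropLog}
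Consider the family \eqref{Peps} with $V\in L^1(\Gamma)$.
\begin{enumerate}
\item[(i)] If $\int_\Gamma(1+t)\ln(2+t)|U|\,dt<\infty$, then $H_\eps$ converge to $\cH(\ker\sD,\sM+\sM')$, where
\[
\sM'\xi\cdot\eta=\int_{t>1}\frac qt\,(h_\xi h_\eta-\xi\eta)\,dt .
\]
\item[(ii)] Let $q\ne0$, and let $w\ge0$ be a locally bounded weight with $w(t)=o(t\ln t)$ at infinity. There exist $\kappa$ and a smooth $U$ with $\int_\Gamma(1+t+w)|U|\,dt<\infty$ such that, with $V=0$, the operators $H_\eps$ do not converge.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem~\ref{ThmScaled} applies to $W_\eps=Q_\eps+\eps^{-1}V(x/\eps)$. On each edge $\int_\eps^1Q\,dx=\sigma(1)-qL$, and $Q-q/x\in L^1(J)$. Dominated convergence therefore gives
\begin{equation}\label{Meps}
\sM_\eps\xi\cdot\eta=(L\sD+\sM)\xi\cdot\eta+\int_{1<t<1/\eps}\frac qt\,(h_\xi h_\eta-\xi\eta)\,dt+o(1).
\end{equation}
We have $|h_\xi(t)-\xi|\le C\int_t^\infty s|U|\,ds$. Under the hypothesis of (i), the integral defining $\sM'$ converges absolutely by Fubini's theorem. Now (i) follows from Lemma~\ref{LemLin} and \eqref{BiLip}.

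For (ii), assume that $q_1\ne0$ and $w\ge1+t$. Take a smooth non-increasing $\phi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Choose $a_1>e^2$ and $a_{j+1}>2a_j^2$ so that the numbers $\omega_j=\sup_{t\ge a_j}w(t)/(t\ln t)$ are summable. Put
\[
\psi_j(t)=\phi(t/a_j^2)-\phi(t/a_j),\qquad h=1+\sum_j\frac{(-1)^j}{\ln a_j}\,\psi_j\ \ge\frac12 .
\]
Let $U=h''/h$ on the first edge and $U=0$ on the others. Since $\int t|\psi_j''|\,dt\le C$, we have $\int w|U|\,dt\le C\sum\omega_j$. Here $\cR=\Comp\one$, and we choose $\kappa$ with $\int_J\kappa\,dt=\one\cdot q$, so that $\sD=0$. Since $\int\psi_j\,dt/t=\ln a_j$, the integral of $(h^2-1)/t$ over $[a_j,2a_j^2]$ equals $2(-1)^j+O(1/\ln a_j)$. The errors are summable. By \eqref{Meps}, the scalar $\sM_\eps$ has two distinct finite limit points, so $H_\eps$ do not converge.
\end{proof}

\subsection{All limits on the line}
The next construction is the three-delta scheme of Cheon and Shigehara \cite{CS}. Its norm resolvent convergence for the $\delta'$-interaction was proved in \cite{ENZ}, and it was applied to Coulomb spectra in \cite{PC}. Theorem~\ref{ThmCriterion} makes the verification short.

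\begin{prop}
Let $n=2$ and let $Q$ satisfy \eqref{Qgamma}. The limits of regularizations of $Q$ are exactly the real realizations of $\ell_Q$. Each of them is attained with bounded moments $\int_Jx|P_\eps|\,dx$.
\end{prop}

\begin{proof}
All limits are real realizations by Theorem~\ref{ThmCriterion}. Conversely, consider $\cH(\Comp^2,M)$ with $M_{12}\ne0$. Its zero-energy solutions satisfy $z'(\eps)=Gz(\eps)$, where $G=\operatorname{diag}\sigma(\eps)+M+o(1)$ is real symmetric. Replace $Q$ on $\Gamma_\eps$ by three $\delta$-potentials, of strength $\nu_0$ at the vertex and $\nu_k$ at $x=\eps$ on the $k$th edge. They produce the same relation if
\[
G_{12}=-\frac1{\eps(2+\eps\nu_0)},\qquad G_{kk}=\frac1\eps+G_{12}+\nu_k .
\]
These equations are solvable, and $\eps\nu_k\to-1$ for $k=1,2$. Replace the $\delta$-potentials by boxes so narrow that the space of Cauchy data at $x=1$ moves by at most $\eps$, and that $\int_Jx|P_\eps|\,dx\le\int_Jx|Q|\,dx+3$ for small $\eps$. By Theorem~\ref{ThmCriterion}, $H_\eps$ converge to $\cH(\Comp^2,M)$. The spaces $\Lambda(\Comp^2,M)$ with $M_{12}\ne0$ are dense among the boundary spaces of real realizations. So \eqref{BiLip} and a diagonal argument finish the proof.
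\end{proof}

We do not determine which realizations are attained when $n\ge3$.

\subsection{Examples}
Let $n=2$ and $U=V=0$. The potential $-1/|x|$, replaced by zero for $|x|<\eps$, is opaque in the limit, and $d_\eps\asymp1/|\ln\eps|$. If it is replaced by $\eps^{-1}|\ln\eps|$, then $q=\kappa=-\one$. The limit is penetrable and $d_\eps\asymp\eps\ln^2\eps$. For the odd potential $1/x$ replaced by zero, \eqref{Rho} gives $d_\eps\asymp\eps|\ln\eps|$.

On graphs, $\sD\ne0$ need not imply opaqueness. Take $n=3$, $\kappa=V=0$, $q=(1,1,-\frac12)$ and $U=-\pi^2/4$ on $J$. Then $\cR=\one^\perp$, $\sD\ne0$, and $\ker\sD$ is spanned by $e=(1,1,-2)$. The limit conditions are $y(0)\in\Comp e$ and $e\cdot b(y)=0$.

For $U=0$, Theorem~\ref{ThmScaled} says that $H_\eps$ converge exactly when $\int_JW_\eps\,dx$ has a limit in $\Real\cup\{\infty\}$. The limit operator is penetrable exactly when this limit is finite. This covers, for instance, the soft potentials $-1/(x+\eps)$ and $-(x^2+\eps^2)^{-1/2}$.

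Without a moment bound there may be no convergent subsequence. Let $P_\eps=\eps^{-2}(4x^2/\eps^2-2)$ for $x<\sqrt\eps$ and $P_\eps=Q$ elsewhere. Testing with $e^{-x^2/\eps^2}$, smoothly cut off at the scale $\sqrt\eps$, shows that $\lambda_\eps(\delta)\to0$ for each $\delta$.

\section{Proofs of Theorems \ref{ThmCriterion} and \ref{ThmCompare}}\label{SecGeneral}

\subsection{Some uniform bounds}

\begin{lem}\label{LemLocal}
Let $I$ be a compact interval on an open edge.
\begin{enumerate}
\item[(i)] If $\int_I|P|\le M$, then $\|y\|_{C^1(I)}\le C(\|y\|_{L^2(I)}+\|\ell_Py\|_{L^1(I)})$, where $C=C(M,|I|)$.
\item[(ii)] If $P_\eps\to Q$ in $L^1(I)$, $y_\eps$ is bounded in $L^2(I)$, and $\ell_{P_\eps}y_\eps\to F$ weakly in $L^2(I)$, then $y_\eps$ is precompact in $C^1(I)$. Every limit solves $\ell_Qy=F$.
\item[(iii)] If $\int_{1/2<x<1}|P|+\langle P^-\rangle\le M$, then $\|y\|_{W_2^1(x>1)}\le C(M)(\|y\|+\|\ell_Py\|)$ for $y\in\cQ_P$.
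\end{enumerate}
\end{lem}

\begin{proof}
For (i), combine $\|y'\|_\infty\le\|y''\|_{L^1}+C\|y\|_{L^2}$ and $\|y''\|_{L^1}\le M\|y\|_\infty+\|\ell_Py\|_{L^1}$ with $\|y\|_\infty\le\tau\|y'\|_\infty+C_\tau\|y\|_{L^2}$ for small $\tau$. In (ii), the functions $y_\eps$ are bounded in $C^1(I)$ and $y_\eps''$ are uniformly integrable, so the Arzel\`a--Ascoli theorem applies. For (iii), let $\chi$ be a real cut-off equal to $1$ on $[j,j+1]$ and supported in $[j-\frac12,j+\frac32]$. Then
\[
\int\big(|(\chi y)'|^2+P|\chi y|^2\big)=\operatorname{Re}\int\chi^2\bar y\,\ell_Py+\int\chi'^2|y|^2 .
\]
Absorb $\int P^-|\chi y|^2\le C\|\chi y\|\,\|(\chi y)'\|$ and sum over $j$.
\end{proof}

On each edge choose real solutions $u,v$ of $\ell_Py=0$ with $uv'-u'v=1$, and put
\[
k(x,s)=u(x)v(s)-v(x)u(s),\qquad (Kf)(x)=\int_0^xk(x,s)f(s)\,ds .
\]
If $P$ is limit-circle, then $K$ is compact in $L^2(J)$ and $\ell_PKf=f$.

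\begin{lem}\label{LemMoment}
Let $\int_Jx|P|\,dx\le M$. Then $P$ is limit-circle. For $z\in Z_P$ and $0<x,s\le1$,
\begin{gather*}
\|z\|_{L^\infty(J)}\le C\|z\|_{L^2(1/2<x<1)},\qquad |k(x,s)|\le C\max(x,s),\\
|Kf(x)|+x|(Kf)'(x)|\le Cx^{3/2}\|f\|_J ,
\end{gather*}
where $C$ depends only on $M$ and $n$.
\end{lem}

\begin{proof}
On one edge let $E=|z-xz'|+x|z'|$, which is comparable to $|z|+x|z'|$. Since $(z-xz')'=-xPz$ and $z''=Pz$, we have
\[
E'\ge-2x|P|E,\qquad (E/x)'\le2x|P|\,(E/x).
\]
Hence $E(x)\le e^{2M}E(s)$ for $x\le s$, and $E(x)\le e^{2M}E(s)\,x/s$ for $x\ge s$. The first bound follows by taking $s=1$ and using Lemma~\ref{LemLocal}(i). For $z=k(\cdot,s)$ we have $E(s)=2s$. This gives the bound on $k$, and also $|\partial_xk|\le C$ for $x\ge s$. The last estimate follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Vertex conditions}\label{SecVertex}
Let $P$ be limit-circle and put $[y,w]=y\cdot w'-y'\cdot w$. For $y,w\in\cQ_P$, Green's identity reads
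\begin{equation}\label{Green}
[y,w](0)=\int_J(y\,\ell_Pw-w\,\ell_Py)\,dx+[y,w](1).
\end{equation}
There is no boundary term at infinity, by Lemma~\ref{LemLocal}(iii). On $J$ we have $y=z+K\ell_Py$ with $z\in Z_P$. In $Kf=u\int_0^xvf-v\int_0^xuf$ both integrals vanish at the vertex, so $[y,w](0)$ depends only on the $Z_P$-components of $y$ and $w$. On $Z_P$ the form $[\cdot,\cdot]$ is independent of $x$ and nondegenerate.

By the standard theory of self-adjoint extensions (see \cite{Zettl}), the real realizations therefore correspond bijectively to the \emph{real Lagrangian} subspaces $N\subset Z_P$. These are the $n$-dimensional subspaces spanned by real solutions on which the form vanishes. The domain of the realization is
\begin{equation}\label{Dom}
\{y\in\cQ_P\colon[z,y](0)=0\text{ for all }z\in N\}=\{y\in\cQ_P\colon y-K\ell_Py\in N\},
\end{equation}
and $N$ is its zero-energy space. If $R$ is its resolvent, then $\chi_JR$ is compact by \eqref{Dom}. Here $\chi_J$ is the indicator function of $J$.

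Suppose that $Q$ satisfies \eqref{Qgamma}. Then $\int_Jx|Q|\,dx<\infty$, so each $z\in Z_Q$ is bounded. Consequently $z'=O(x^{-\gamma})$, and $(z'-\sigma z)'=-\sigma z'=O(x^{-2\gamma})$ is integrable. Thus $z(0)$ and $b(z)$ exist. By Lemma~\ref{LemMoment} they exist for all $y\in\cQ_Q$, and $[y,w](0)=y(0)\cdot b(w)-b(y)\cdot w(0)$. Nondegeneracy shows that $z\mapsto(z(0),b(z))$ is an isomorphism of $Z_Q$ onto $\Comp^{2n}$.

Now take real realizations $H_j$ of $\ell_j=\ell_{P_j}$, with resolvents $R_j$, and let $y_j=R_jf_j$ for $j=1,2$. The resolvents are symmetric for the bilinear pairing $\int_\Gamma fg$. Hence
\[
\int_\Gamma f_2(R_1-R_2)f_1=\int_\Gamma(y_1\ell_2y_2-y_2\ell_1y_1).
\]
Integrating by parts over $x>1$ and using Lemma~\ref{LemLocal}(iii), we get, for $\|f_j\|\le1$,
\begin{gather}\label{Key}
\int_\Gamma f_2\,(R_1-R_2)f_1\,dx=\cB(y_1,y_2)+O(\langle P_1-P_2\rangle),\\
\cB(y,w)=\int_J(y\,\ell_2w-w\,\ell_1y)\,dx+[y,w](1).\notag
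\end{gather}

\subsection{Proof of Theorem \ref{ThmCompare}}
\emph{Upper bound.} Let $\|f_j\|\le1$. On $J$ write $y_j=z_j+r_j$, where $r_j=K_j\ell_jy_j$ and $z_j\in N_j$. These functions, and their Cauchy data at $x=1$, are bounded in terms of $M$, $n$ and $\zeta$. We have
\[
\cB(y_1,y_2)=\cB(z_1,y_2)+\cB(r_1,z_2)+\cB(r_1,r_2).
\]
Let $\tilde z$ be the orthogonal projection of $z_1$ onto $N_2$, and let $w=z_1-\tilde z$. Then $\|w\|_J\le Cg$ and $\ell_1w=(P_2-P_1)\tilde z$. By Lemma~\ref{LemLocal}(i),
\[
|w(1)|+|w'(1)|\le C\Big(g+\int_{1/2<x<1}|P_1-P_2|\,dx\Big).
\]
By \eqref{Green} and \eqref{Dom}, $\int_J\tilde z\,\ell_2y_2+[\tilde z,y_2](1)=0$. Therefore
\[
|\cB(z_1,y_2)|=\Big|\int_Jw\,\ell_2y_2\,dx+[w,y_2](1)\Big|\le C\Big(g+\int_Jx^3|P_1-P_2|\,dx\Big).
\]
The term $\cB(r_1,z_2)$ is estimated in the same way, because $r_1$ satisfies the vertex conditions of $H_1$. Finally, Lemma~\ref{LemMoment} gives $[r_1,r_2](x)=O(x^2)$ and $|r_1r_2|\le Cx^3$. Hence
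\[
|\cB(r_1,r_2)|=\Big|\int_J(P_2-P_1)r_1r_2\,dx\Big|\le C\int_Jx^3|P_1-P_2|\,dx .
\]
Substitution into \eqref{Key} proves the upper bound.

\emph{Lower bound.} Let $d=\|R_1-R_2\|$, and let $z\in N_1$ with $\|z\|_J=1$. Continue $z$ as a solution to $\Gamma_2$. Take a smooth cut-off $\chi$ equal to $1$ on $J$ and supported in $\Gamma_2$. Then $f=(H_1-\zeta)(\chi z)$ satisfies $\|f\|\le C$, so $y=R_2f$ satisfies $\|y-\chi z\|\le Cd$. On $J$ we have $\ell_2y=\zeta(y-z)$. Thus $y-K_2\ell_2y$ is an element of $N_2$ within $Cd$ of $z$, and $g\le Cd$. \qed

\subsection{Proof of Theorem \ref{ThmCriterion}}
Write $\ell_\eps=\ell_{P_\eps}$ and $R_\eps=(H_\eps-\zeta)^{-1}$. We pass to subsequences without changing notation.

\emph{Sufficiency.} Let $N_\eps\to N$. By Lemma~\ref{LemLocal}(ii), a sequence $z_\eps\in N_\eps$ that converges in $L^2(J)$ also converges in $C^1(\delta\le x\le1)$, and its limit lies in $Z_Q$. Hence $N$ is a real Lagrangian subspace of $Z_Q$. Let $H$ be the corresponding realization and $R$ its resolvent.

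We claim that $y_\eps=R_\eps f_\eps$ is precompact in $L^2(J)$ whenever $\|f_\eps\|\le1$. Fix $\delta\in(0,1)$. On $\Gamma_\delta$ write $y_\eps=z_\eps+r$, where $z_\eps\in N_\eps$ and $r$ is orthogonal to $N_\eps$ in $L^2(\Gamma_\delta)$. Solve $\ell_\eps p=r$ on each edge with zero Cauchy data at $x=\delta$, and extend $p$ by zero. Green's identity gives $[z,p](0)=0$ for all $z\in N_\eps$. So $p\in\dmn H_\eps$ and $\|p\|\le\|r\|/\lambda_\eps(\delta)$, the norm of $r$ being taken over $\Gamma_\delta$. Consequently
\[
\|r\|^2=\int_{\Gamma_\delta}\bar r\,\ell_\eps p\,dx=\int_{\Gamma_\delta}p\,\overline{\ell_\eps y_\eps}\,dx\le\frac{C\|r\|}{\lambda_\eps(\delta)},
\]
with $C$ depending only on $\zeta$. The functions $z_\eps$ are bounded in $L^2(\Gamma_\delta)$. Since $N_\eps\to N$ and no nonzero element of $N$ vanishes on $\Gamma_\delta$, they are bounded, and hence precompact, in $L^2(J)$. On $\delta\le x\le1$ the functions $y_\eps$ are bounded in $C^1$. Thus $y_\eps$ lies within $C/\lambda_\eps(\delta)$ of a precompact sequence, and (b) proves the claim.

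Let also $w_\eps=Rg_\eps$ with $\|g_\eps\|\le1$. We may assume that $y_\eps\to y$ and $w_\eps\to w$ in $L^2(J)$ and in $C^1(\delta\le x\le1)$ for all $\delta$. We may also assume that $\ell_\eps y_\eps\to\ell_Qy$ and $\ell_Qw_\eps\to\ell_Qw$ weakly in $L^2(J)$. Given $z\in N$, choose $z_\eps\in N_\eps$ tending to $z$. Passing to the limit in
\[
\int_Jz_\eps\,\ell_\eps y_\eps\,dx+[z_\eps,y_\eps](1)=0
\]
gives $[z,y](0)=0$. So $y$ satisfies the vertex conditions of $H$, and so does $w$ for the same reason. With $P_1=P_\eps$ and $P_2=Q$ we obtain $\cB(y_\eps,w_\eps)\to[y,w](0)=0$. The sequences $f_\eps$ and $g_\eps$ were arbitrary, so \eqref{Key} yields $\|R_\eps-R\|\to0$.

\emph{Necessity.} Let $R_\eps\to R$ in norm. Then $\chi_JR$ is compact, so $\|\chi_{\Gamma_\delta}R\|\to0$ as $\delta\to0$. A unit vector $y\in\dmn H_\eps$ vanishing outside $\Gamma_\delta$ satisfies
\[
1\le\|\chi_{\Gamma_\delta}R_\eps\|\,(\|H_\eps y\|+|\zeta|).
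\]
This gives (b). Next, cutting off as in the lower bound above, every unit vector of $N_\eps$ has the form $\chi_JR_\eps f_\eps$ with $\|f_\eps\|\le C$. Sequences of such vectors are therefore precompact. Applying this to orthonormal bases, we see that every sequence of spaces $N_\eps$ has a convergent subsequence. By sufficiency, its limit is the zero-energy space of the operator with resolvent $R$. All limit points thus coincide, which is (a).

\emph{Bounded moments.} If $y\in\dmn H_\eps$ vanishes outside $\Gamma_\delta$, then $y(x)=-\int_x^\delta k(x,s)\,\ell_\eps y(s)\,ds$. Lemma~\ref{LemMoment} gives $\lambda_\eps(\delta)\ge c\delta^{-2}$, so (b) holds. By the same lemma, unit vectors of $N_\eps$ are uniformly bounded. With Lemma~\ref{LemLocal}(ii) this makes them precompact in $L^2(J)$, so convergent subsequences of $N_\eps$ exist. Along such a subsequence the spaces of Cauchy data at $x=1$ converge to that of the limit, and the latter space determines the limit. This proves the remaining assertions. \qed

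\section{Proofs of Theorems \ref{ThmRates} and \ref{ThmScaled}}\label{SecRates}

\subsection{Reduction to boundary values}
Assume the hypotheses of Theorem~\ref{ThmRates}. Let $N$ be the zero-energy space of $\cH$, and put $\Lambda=\Lambda(\ker\sD,\sM)$ and $g_\eps=\gap(N_\eps,N)$. The moments $\int_{\Gamma_2}x|P_\eps|\,dx$ are bounded, and $P_\eps=Q$ outside $\Gamma_\eps$. Theorem~\ref{ThmCompare} gives
\begin{equation}\label{dg}
c\,g_\eps\le d_\eps\le C(g_\eps+\eps^2).
\end{equation}
It remains to find the order of $g_\eps$.

For $y\in N_\eps$ let $\hat y\in Z_Q$ be the solution that coincides with $y$ for $x>\eps$. Put $(\alpha,\beta)=(\hat y(0),b(\hat y))$. By Lemma~\ref{LemMoment}, $|\alpha|+|\beta|\asymp\|y\|_J\asymp\|y\|_{L^\infty(J)}$. So the vectors $(\alpha,\beta)$ form an $n$-dimensional space $\Lambda_\eps$. For $z\in N$ the same lemma gives $\|\hat y-z\|_J\le C\|y-z\|_J$. Hence $\dist(y,N)\asymp\|y-\hat y\|_J+\dist(\hat y,N)$, and
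\begin{equation}\label{gSplit}
g_\eps\asymp\gap(\Lambda_\eps,\Lambda)+\sup\{\|y-\hat y\|_J\colon y\in N_\eps,\ \|y\|_J=1\}.
\end{equation}

Let $\|y\|_J=1$. Near the vertex,
\[
\hat y'(x)=q\alpha\ln x+\beta+q\int_0^x\frac{\hat y(s)-\alpha}{s}\,ds .
\]
This gives $\hat y-\alpha=O(|\alpha|\,x|\ln x|+x)$, and the last integral is of the same order. The function $v(t)=y(\eps t)$ is a bounded Kirchhoff solution on $J$ of
\begin{equation}\label{Inner}
-v''+Uv=-\eps(L\kappa+V)v ,
\end{equation}
and it satisfies
\begin{equation}\label{Match}
\begin{aligned}
v(1)&=\alpha+\eps\beta+O(\eps|L||\alpha|+\eps^2),\\
v'(1)&=\eps(Lq\alpha+\beta)+O(\eps^2|L||\alpha|+\eps^2).
\end{aligned}
\end{equation}
Split $v=v^0+v^1$, where $v^0$ solves $-v''+Uv=0$ and has the same Cauchy data as $v$ at the vertex. Then $\|v^1\|_{C^1}\le C\eps|L|\|v\|_\infty$. On the $n$-dimensional space of Kirchhoff solutions of the homogeneous equation, the kernel of $v^0\mapsto(v^0)'(1)$ consists of the half-bound states. Hence there is $\xi\in\cR$ with
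\begin{equation}\label{Fred}
\|v-h_\xi\|_\infty\le C\big(|v'(1)|+\eps|L|\|v\|_\infty\big).
\end{equation}

\subsection{The non-resonant case}
Let $\cR=\{0\}$. Then \eqref{Fred} and \eqref{Match} give $\|v\|_\infty\le C\eps(1+|L||\alpha|)$ and $|\alpha|\le C\eps(1+|L||\alpha|)$. Thus $\alpha$ and $v$ are $O(\eps)$, and $\|y-\hat y\|_J=O(\eps^{3/2})$.

Define the matrix $T$ by $v^0(1)=T(v^0)'(1)$. Since now $\|v^1\|_{C^1}=O(\eps^2|L|)$, we find from \eqref{Match} that
\[
\alpha=\eps(T-I)\beta+O(\eps^2|L|).
\]
Suppose that $T=I$. Then some nontrivial Kirchhoff solution has zero Cauchy data at $t=1$ on all edges but one, and so vanishes on those edges. Since $n\ge2$, it has zero Cauchy data at the vertex on the remaining edge, which is impossible. So $T\ne I$. Here $\Lambda=\{\alpha=0\}$, and $\beta$ ranges over all directions because $\dim\Lambda_\eps=n$. Hence $\gap(\Lambda_\eps,\Lambda)\asymp\eps$. With \eqref{dg} and \eqref{gSplit} this proves (i).

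\subsection{The resonant cases}
By \eqref{Match} and \eqref{Fred}, $v=h_\xi+O(\eps|L|)$ and $\alpha=\xi+O(\eps|L|)$. Multiply \eqref{Inner} by $h_\eta$, $\eta\in\cR$, and integrate by parts:
\[
\eta\cdot v'(1)=\eps\int_J(L\kappa+V)h_\eta v\,dt .
\]
By \eqref{Match} and \eqref{DM}, this means $\eta\cdot\beta=(L\sD+\sM)\xi\cdot\eta+O(\eps L^2)$. Also $\hat y=\xi+O(\eps|L|)$ on $\Gamma_\eps$. Therefore
\begin{gather}
\gap\big(\Lambda_\eps,\Lambda(\cR,L\sD+\sM)\big)=O(\eps L^2),\label{GapRes}\\
\|y-\hat y\|_J=\eps^{1/2}\|h_\xi-\xi\|_J+O(\eps^{3/2}|L|).\label{InnerRes}
\end{gather}
If $\sD\ne0$, these relations, Lemma~\ref{LemLin} and \eqref{gSplit} give $g_\eps\asymp1/|L|$. This proves (ii).

Let $\sD=0$, $\cR\ne\{0\}$ and $U\ne0$. By \eqref{GapRes}, $\gap(\Lambda_\eps,\Lambda)=O(\eps L^2)$. In particular, some unit vector $y\in N_\eps$ has $|\xi|\ge c$. If $h_\xi\equiv\xi\ne0$, then continuity at the vertex makes $h_\xi$ a nonzero constant, and so $U=0$. Hence $\|h_\xi-\xi\|_J$ is a norm on $\cR$. By \eqref{InnerRes} and \eqref{gSplit}, $g_\eps\asymp\eps^{1/2}$. This proves (iii).

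\subsection{The case without a $\delta'$-like term}
Let $U=0$ and $\sD=0$, that is, $\int_J\kappa\,dt=\one\cdot q$. With $\mu=\int_JV\,dt$ we have $\Lambda=\{(p\one,\beta)\colon\one\cdot\beta=\mu p\}$. We use quasi-derivatives, as in \cite{SS}. For $x\le\eps$ define, on each edge,
\begin{gather*}
\sigma=q\ln x,\qquad \sigma_\eps(x)=qL-\int_{x/\eps}^1(L\kappa+V)\,dt,\\
F(x)=\int_x^\eps(\sigma_\eps-\sigma)\,ds,\qquad E=\int_0^\eps(\sigma_\eps^2-\sigma^2)\,ds .
\end{gather*}
Write $F(0)=\bar F\one+F^\circ$ with $F^\circ\perp\one$, and put
\begin{equation}\label{Rho}
\rho_\eps=|F^\circ|+|\one\cdot E+2\mu\bar F|+\|F\|_{L^2(\Gamma_\eps)} .
\end{equation}

The vectors $Y=(y,y'-\sigma_\eps y)$ and $\hat Y=(\hat y,\hat y'-\sigma\hat y)$ coincide at $x=\eps$. On each edge they solve
\[
Y'=\cA(\sigma_\eps)Y,\qquad \hat Y'=\cA(\sigma)\hat Y,\qquad
\cA(s)=\begin{pmatrix}s&1\\-s^2&-s\end{pmatrix}.
\]
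Since $\one\cdot\sigma_\eps(0)=-\mu$, the Kirchhoff conditions say exactly that $Y(0)=(p\one,\beta^0)$ belongs to $\Lambda$. Both coefficient matrices have $L^1(0,\eps)$-norm $O(\eps L^2)$. Hence $|Y(0)|\asymp\|y\|_J$, and for $\|y\|_J=1$
\[
\hat Y(x)-Y(x)=\Big(\int_x^\eps\big(\cA(\sigma_\eps)-\cA(\sigma)\big)ds\Big)Y(0)+O(\eps^2L^4).
\]
Up to $O(\eps^2L^4)$, this reads
\[
\hat y-y=pF,\qquad \alpha=p(\one+F(0)),\qquad \beta=\beta^0-pE-F(0)\beta^0 .
\]
The two conditions defining $\Lambda$ therefore have the residuals
\[
pF^\circ\qquad\text{and}\qquad -p(\one\cdot E+2\mu\bar F)-F^\circ\cdot\beta^0 .
\]
We use these formulas for all $Y(0)\in\Lambda$ to bound $g_\eps$ from above, and for $Y(0)=(\one,\mu\one/n)$ to bound it from below. By \eqref{gSplit},
\begin{equation}\label{gRho}
c\rho_\eps-C\eps^2L^4\le g_\eps\le C\rho_\eps+C\eps^2L^4 .
\end{equation}

Substituting $x=\eps t$ gives $F(\eps t)=\eps(LF_1(t)+F_0(t))$, where $F_1''=-\kappa$ and $F_0''=q/t-V$. As $V$ is integrable, $F_1$ and $F_0$ both vanish only in the excluded trivial case. So the last term of \eqref{Rho} has the exact order $\eps^{3/2}|L|$ or $\eps^{3/2}$. It dominates the errors in \eqref{dg} and \eqref{gRho}, whence $d_\eps\asymp\rho_\eps$.

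The expressions $F^\circ/\eps$ and $(\one\cdot E+2\mu\bar F)/\eps$ are polynomials in $L$, of degrees at most one and two. The coefficient of $L^2$ in the second is $\int_J\big(q-\int_t^1\kappa\,ds\big)^2dt-q\cdot q$. This proves (iv) and completes the proof of Theorem~\ref{ThmRates}. \qed

\subsection{Proof of Theorem \ref{ThmScaled}}
Splitting the range of $x+\eps$ dyadically, we obtain from \eqref{Wgamma}
\begin{equation}\label{Dyadic}
\int_{\Gamma_\delta}(x+\eps)^{1-\gamma}|W_\eps|\,dx\le C(\delta+\eps)^{1-2\gamma},\qquad 0<\delta\le1 .
\end{equation}
Also $\eps^{-2}\int_{x>\delta}|U(x/\eps)|\,dx\le\delta^{-1}\int_{t>\delta/\eps}t|U|\,dt\to0$. So the full potentials form a regularization of $Q$ with bounded moments. By Theorem~\ref{ThmCriterion}, any sequence $\eps\to0$ has a subsequence along which $N_\eps\to N$ and $H_\eps$ converge to the realization with zero-energy space $N$. We may also assume that $\Lambda(\cR,\sM_\eps)\to\Lambda$. By \eqref{BiLip}, it suffices to prove that $(z(0),b(z))\in\Lambda$ for every $z\in N$, since both spaces have dimension $n$.

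On each edge the equation $h''=Uh$ has solutions $u_0,v_0$ such that $u_0\to1$, $tu_0'\to0$, $v_0/t\to1$ and $v_0'\to1$ as $t\to\infty$ \cite[Ch.~XI, \S9]{Hartman}. In particular, $h_\xi=\xi u_0$. Put
\[
u(x)=u_0(x/\eps),\qquad v(x)=\eps v_0(x/\eps),\qquad S(x)=\sigma(1)-\int_x^1W_\eps u^2\,ds .
\]
Then $uv'-u'v=1$, $|u|\le C$, $|v|\le C(x+\eps)$ and $|S|\le C(x+\eps)^{-\gamma}$.

Choose $y=y_\eps\in N_\eps$ tending to $z$, and define componentwise
\[
A=yv'-y'v,\qquad B=uy'-u'y,\qquad \tilde B=B-SA .
\]
Then $y=Au+Bv$, and differentiation gives
\[
A'=-W_\eps vy,\qquad \tilde B'=W_\eps v\,(uB+Sy).
\]
Hence $|A'|+|\tilde B'|\le C(x+\eps)^{1-\gamma}|W_\eps|\,(|A|+|\tilde B|)$. The values at $x=1$ are bounded. By \eqref{Dyadic} and Gronwall's inequality, $(A,\tilde B)$ is bounded on $[0,1]$ and varies by $O((\delta+\eps)^{1-2\gamma})$ on $[0,\delta]$.

For fixed $\delta$, the vector $(A,\tilde B)(\delta)$ tends, as $\eps\to0$, to the value of
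\[
\big(z-xz',\ z'-\sigma(z-xz')\big)
\]
at $x=\delta$. Since $\sigma$ and $z'$ are $O(x^{-\gamma})$, this value tends to $(z(0),b(z))$ as $\delta\to0$. Therefore
\begin{equation}\label{ABlim}
(A(0),\tilde B(0))\to(z(0),b(z)).
\end{equation}

The function $A(0)u_0+\eps B(0)v_0$ has the same Cauchy data at $t=0$ as $y(\eps t)$, so it satisfies the Kirchhoff conditions. Moreover $\eps B(0)=O(\eps^{1-\gamma})$. A function $\xi u_0$ satisfies these conditions exactly when $\xi\in\cR$. Hence $A(0)=\xi+O(\eps^{1-\gamma})$ for some $\xi=\xi_\eps\in\cR$.

For $\eta\in\cR$ we have $\eta\cdot B(0)=[h_\eta(\cdot/\eps),y](0)=0$. Consequently
\[
\eta\cdot\tilde B(0)=-\eta\cdot S(0)A(0)=\sM_\eps\xi\cdot\eta+O(\eps^{1-2\gamma}).
\]
So the distance from $(A(0),\tilde B(0))$ to $\Lambda(\cR,\sM_\eps)$ tends to zero. By \eqref{ABlim}, $(z(0),b(z))\in\Lambda$, as required.

Finally, by \eqref{BiLip}, the operators $\cH(\cR,\sM_\eps)$ converge if and only if the graphs of $\sM_\eps$ converge. This is equivalent to convergence of $(\sM_\eps-i)^{-1}$. \qed

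\end{document}
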